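\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\Pq}{\mathcal{P}_q}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\title{Periodic Normal Forms for Limit Cycles in DDEs via Return Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lentjes, Spek, Bosschaert and Kuznetsov \cite{NF} showed that a delay differential equation, restricted to the center manifold of a nonhyperbolic cycle, can be brought into the periodic normal form of Iooss. This paper gives a short proof of their theorem with the same smoothness and the same remainder. We choose a truncated normal form whose return map and return time agree to the required order with those of the delay equation, and obtain the coordinates by following the orbits of both systems for one period. The three cases of the theorem are proved at once. The argument uses neither sun-star calculus nor the normal form theorem for ordinary differential equations.
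\end{abstract}

\noindent\textbf{Keywords:} delay differential equations, nonhyperbolic cycles, center manifold, normal forms, return map

\smallskip
\noindent\textbf{MSC codes:} 34C20, 34K13, 34K17, 34K18, 34K19

\section{Introduction}
The way in which a limit cycle bifurcates is decided on its center manifold, by a few coefficients of a normal form. For ordinary differential equations (ODEs), Iooss \cite{Iooss,IA} found normal forms that describe the phase along the cycle together with the motion transverse to it. These \emph{periodic normal forms} cover the fold, period-doubling and Neimark--Sacker bifurcations, as well as those of higher codimension. Lentjes, Spek, Bosschaert and Kuznetsov \cite{NF} extended them to delay differential equations (DDEs), and their result underlies the numerical method of \cite{Numerical}.

The purpose of this paper is to give a simpler proof of that result, namely of Normal Forms I, II and III in \cite[Section 4.2]{NF}. As in \cite{NF}, the center manifold itself is given. Beyond its defining properties, we need only calculus in Banach spaces, textbook facts about DDEs, and linear algebra.

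\subsection{Background}
Let $0<h<\infty$ and give $X:=C([-h,0],\R^n)$ the supremum norm. We study
\begin{equation}\label{eq:DDE}\tag{DDE}
  \dot x(t)=F(x_t),\qquad x_t(\theta):=x(t+\theta),\quad \theta\in[-h,0],
\end{equation}
where $F\in C^{k+1}(X,\R^n)$ and $k\ge1$. Let $\gamma$ be a periodic solution with minimal period $T>0$, whose orbit $\Gamma:=\{\gamma_t:t\in\R\}$ is nonhyperbolic. A $C^k$-smooth center manifold around $\Gamma$ is provided by \cite{CM}. The task is to find $C^k$-smooth coordinates $(\tau,\xi)$ on it in which \eqref{eq:DDE} is in normal form up to $\bO(|\xi|^{k+1})$.

The proof in \cite{NF} expands the invariance equation in the sun-star space $X^{\odot\star}$. At each order it solves the stable and unstable components by weak$^\star$ integrals over half-lines, and it refers to \cite{IA} for the center components. We know of no other proof for DDEs. The recent version for periodically forced equations \cite{Forced} uses the same framework. It does not suffice to restrict \eqref{eq:DDE} to the manifold and quote the ODE theorem, because in a $C^k$ chart the vector field is in general only $C^{k-1}$. Even for ODEs, the recent parameter-dependent account \cite[Section 2]{Switching} states the remainder as $o(|\xi|^k)$.

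Our proof works with orbits instead of the vector field. It rests on three observations.

1) The flow on the center manifold is determined by a return map and a return time. Both are finite-dimensional objects, so no homological equation has to be solved in the stable or unstable directions.

2) Up to a polynomial change of coordinates, the Taylor polynomials of these two objects are those of a truncated normal form. The reason is that a certain Gram operator is positive definite. This holds for any configuration of critical multipliers.

3) The mismatch that remains after one period can be absorbed by a cutoff function of the phase. The resulting error in the vector field is of the size of the mismatch itself, so no derivative is lost.

Several ingredients are classical. Approximating a map by a flow goes back at least to Takens \cite{Takens}. Normalizing a flow through its return map and return time is also a familiar device, used for example in \cite{EVY} near hyperbolic cycles in dimension three. The inner product in Lemma~\ref{lem:gram} is that of Elphick et al.\ \cite{Elphick}, and the normal form conditions are those of Iooss. Lemma~\ref{lem:tame} is a variant of the approximation theorem for center manifolds \cite{Carr}. The eventual smoothness of the semiflow and the Floquet representation belong to the standard theory of DDEs \cite{DGVW,HVL}. We prove each of these facts in the form needed. Our contribution is to combine them into a proof of the theorem of \cite{NF}.

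\subsection{Overview}
Section~\ref{sec:cm} fixes the setting and contains two lemmas on smoothness. In Section~\ref{sec:return} we construct the return map and the return time, and match them with those of a truncated normal form. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:nf}.

\section{Center manifolds near nonhyperbolic cycles}\label{sec:cm}
Write $\Phi(t,\varphi):=x_t$ for the continuous local semiflow of \eqref{eq:DDE}, where $x_0=\varphi$. Let $U(t,s)$, $t\ge s$, be the solution operators of the variational equation
\begin{equation}\label{eq:var}
  \dot y(t)=DF(\gamma_t)y_t,
\end{equation}
and let $U:=U(T,0)$ be the monodromy operator. Then $U(t+T,0)=U(t,0)U$ and $U(t,0)\dot\gamma_0=\dot\gamma_t\neq0$. Some power of $U$ is compact \cite[Chapter 8]{HVL}. Hence
\[
  X=X_-\oplus X_0\oplus X_+,
\]
where the closed $U$-invariant summands belong to the spectrum inside, on and outside the unit circle, and $\dim X_0=n_0+1<\infty$. Nonhyperbolicity means that $n_0\ge1$. Let $\pi$ be the projection onto $X_0$ along $X_-\oplus X_+$.

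The center manifold $\W=\W^c_{\mathrm{loc}}(\Gamma)$ of \cite[Corollary 2]{CM} has the following properties, see also \cite[Section 2]{Numerical}.
\begin{itemize}
\item[(W1)] $\W$ is a $C^k$ submanifold of $X$ of dimension $n_0+1$. It contains $\Gamma$, and its tangent space at $\gamma_0$ is $X_0$.
\item[(W2)] There is a neighborhood of $\Gamma$ in $X$ such that an orbit starting in $\W$ stays in $\W$ for as long as it stays in this neighborhood.
\end{itemize}
From now on $\W$ may be any manifold with these two properties. By (W1), it coincides near $\gamma_0$ with a graph $\{\gamma_0+u+w(u)\}$, where $w$ is a $C^k$ map from a neighborhood of $0$ in $X_0$ to $X_-\oplus X_+$ with $w(0)=0$ and $Dw(0)=0$.

\begin{lemma}\label{lem:smooth}
For each $t\ge0$ the map $\Phi(t,\cdot)$ is $C^{k+1}$ near $\gamma_0$, with derivative $U(t,0)$ at $\gamma_0$. If $t>(k+1)h$, then $\Phi$ is jointly $C^{k+1}$ near $(t,\gamma_0)$.
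\end{lemma}
\begin{proof}
Fix any $b>(k+1)h$. On $[-h,b]$, the initial value problem reads
\[
  x(t)-\varphi(\min\{t,0\})-\int_0^{\max\{t,0\}}F(x_s)\,ds=0 .
\]
The left-hand side is a $C^{k+1}$ function of $(x,\varphi)\in C([-h,b],\R^n)\times X$. Its derivative in $x$ is the identity minus a Volterra operator, and is therefore invertible. By the implicit function theorem, $\varphi\mapsto x$ is $C^{k+1}$ near $\gamma_0$, and its derivative at $\gamma_0$ solves \eqref{eq:var}. This proves the first claim.

By \eqref{eq:DDE}, the map $\varphi\mapsto x|_{[0,b]}$ is also $C^{k+1}$ into $C^1([0,b],\R^n)$. The operator $x\mapsto x_t$ from this space to $X$ is Lipschitz in $t\in[h,b]$ for the operator norm. So the derivatives $D_\varphi^i\Phi$, $i\le k+1$, are jointly continuous for $h<t<b$. Now let $0\le j\le k$ and suppose that $\Phi$ is $C^j$ for $jh<t<b$, as is true for $j=0$. For $(j+1)h<t<b$ we have
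\[
  \partial_t\Phi(t,\varphi)(\theta)=F(\Phi(t+\theta,\varphi)),\qquad\theta\in[-h,0],
\]
so $\partial_t\Phi$ is $C^j$ there. Thus all partial derivatives of $\Phi$ of order at most $j+1$ exist and are continuous there, which completes the induction.
\end{proof}

Call a $C^k$ map \emph{tame} at a point $z_0$ if it differs from some $C^{k+1}$ map by $\bO(|z-z_0|^{k+1})$. Equivalently, its Taylor polynomial of degree $k$ at $z_0$ leaves a remainder of that order. Since $C^1$ maps are locally Lipschitz, compositions of tame maps are tame. So is the local inverse of a tame map with invertible derivative. The next lemma is the only place where the stable and unstable spectrum enters.

\begin{lemma}\label{lem:tame}
The map $w$ is tame at $0$.
\end{lemma}
\begin{proof}
Let $\bar w$ be the Taylor polynomial of $w$ of degree $k$, and put $d:=w-\bar w=o(|u|^k)$. Write points near $\gamma_0$ as $\gamma_0+u+\bar w(u)+v$, with $u\in X_0$ and $v\in X_-\oplus X_+$. In the coordinates $(u,v)$ the manifold is $v=d(u)$, and $\Phi(T,\cdot)$ is a $C^{k+1}$ map $(\Psi_0,\Psi_1)$ that fixes the origin and has derivative $U$ there. Put $\psi(u):=\Psi_0(u,d(u))$, a local diffeomorphism with $D\psi(0)=U|_{X_0}$. By (W2),
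\[
  d(\psi(u))=\Psi_1(u,d(u))=\Psi_1(u,0)+Ud(u)+\bO(|u|\,|d(u)|).
\]
This shows that $\Psi_1(u,0)=o(|u|^k)$. As $\Psi_1$ is $C^{k+1}$, it follows that $\Psi_1(u,0)=\bO(|u|^{k+1})$, and so
\begin{equation}\label{eq:d}
  d(\psi(u))=Ud(u)+\bO(|u|^{k+1}).
\end{equation}

Choose equivalent norms on $X_\pm$ in which $U|_{X_-}$ and $(U|_{X_+})^{-1}$ have norm at most some $\kappa<1$, and use their maximum on $X_-\oplus X_+$. Choose $\mu>1$ with $\kappa\mu^{k+1}<1$, and a norm on $X_0$ in which $U|_{X_0}$ and its inverse have norm less than $\mu$. Then $|\psi^{\pm1}(u)|\le\mu|u|$ for small $u$. The $X_-$-component of \eqref{eq:d} at $\psi^{-1}(u)$ and its $X_+$-component at $u$ give
\[
  |d(u)|\le\kappa\max\{|d(\psi^{-1}(u))|,\,|d(\psi(u))|\}+C|u|^{k+1}.
\]
Hence $\nu(\rho):=\rho^{-k-1}\max_{|u|\le\rho}|d(u)|$ satisfies $\nu(\rho)\le\kappa\mu^{k+1}\nu(\mu\rho)+C$ on some interval $(0,\rho_0]$. Iterate this inequality until the argument lies in $(\rho_0,\mu\rho_0]$, where $\nu$ is bounded. Since $\kappa\mu^{k+1}<1$, we find that $\nu$ is bounded on $(0,\rho_0]$.
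\end{proof}

\section{Return maps and return times}\label{sec:return}
We first fix the linear part of the coordinates. Then we attach a return map and a return time both to \eqref{eq:DDE} and to a truncated normal form, and show that they can be made to agree to order $k$.

\subsection{Floquet coordinates}\label{sec:floquet}
Let $J:X_0\to X_0$ equal $-I$ on the generalized eigenspace of $U$ for the multiplier $-1$, and $I$ on the complementary spectral subspace. The operator $JU|_{X_0}$ has no eigenvalue in $(-\infty,0]$. Its principal logarithm is therefore real, commutes with $J$ and annihilates $\dot\gamma_0$. Choose a real Jordan basis of $T^{-1}\log(JU|_{X_0})$ in each eigenspace of $J$, with $\dot\gamma_0$ as the first vector. This gives an isomorphism $Q_0(0):\R\times\R^{n_0}\to X_0$ with first column $\dot\gamma_0$, and commuting matrices $M_0$ and $S_0$, such that
\begin{equation}\label{eq:log}
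  UQ_0(0)=Q_0(0)S_0e^{TM_0},\qquad
  M_0=\begin{pmatrix}0&\ell\\0&M\end{pmatrix},\qquad
  S_0=\begin{pmatrix}1&0\\0&S\end{pmatrix}.
\end{equation}
Here $S=\diag(I,-I)$, and the second block is absent if $-1$ is not a multiplier. Moreover $\ell\xi=\varepsilon\xi_1$, where $\varepsilon=1$ if $\dot\gamma_0$ starts a Jordan chain of length at least two, and $\varepsilon=0$ otherwise. That $M_0$ and $S_0$ commute means $SM=MS$ and $\ell S=\ell$.

For $\tau\ge0$ define $Q(\tau):\R^{n_0}\to X$ by
\begin{equation}\label{eq:Q}
  Q_0(\tau)=(\dot\gamma_\tau,\,Q(\tau)):=U(\tau,0)Q_0(0)e^{-\tau M_0}.
\end{equation}
By \eqref{eq:log} we have $Q_0(\tau+T)=Q_0(\tau)S_0$, and we use this rule to extend $Q_0$ to $\R$. Each $Q_0(\tau)$ is injective, because $U(jT,\tau)U(\tau,0)=U^j$ is injective on $X_0$ for integers $j$ with $jT\ge\tau\geq0$. By Lemma~\ref{lem:smooth}, the map $\tau\mapsto\gamma_\tau$ is $C^{k+1}$ and $Q_0$ is $C^k$ for large $\tau$, and hence for all $\tau$. We shall use the notation
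\[
  A:=Se^{TM},\qquad c(t):=\int_0^t\ell e^{sM}ds,\qquad\text{so that}\qquad
  e^{tM_0}=\begin{pmatrix}1&c(t)\\0&e^{tM}\end{pmatrix}.
\]

The objects $Q,M,S$ are called $\tilde Q_0,\tilde M_0,\tilde S_0$ in \cite{NF}. Indeed, the equations for the periodic Jordan chains in \cite[Section 3.1]{NF} say that the columns of $Q_0(\tau)e^{\tau M_0}$ are segments of solutions of \eqref{eq:var}, and this is \eqref{eq:Q}. Everything below holds for any choice of real data with the properties just listed.

\subsection{Flow boxes on the center manifold}
In what follows, a statement about $(t,\eta)\in(0,\infty)\times\R^{n_0}$ is meant for $t$ in any compact interval and for $\eta$ sufficiently small, depending on that interval. The $\bO$-terms are uniform on such intervals.

\begin{definition}
A \emph{flow box} is a $C^k$ map $E$ from a neighborhood of $(0,\infty)\times\{0\}$ into $\W$, together with a \emph{return time} $r$ and a \emph{return map} $f$, both $C^k$ and tame at $0$, such that
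\begin{itemize}
\item[(E1)] the curves $t\mapsto E(t,\eta)$ are trajectories of $\Phi$;
\item[(E2)] $E(t,\eta)=\gamma_t+(c(t)\eta)\,\dot\gamma_t+Q(t)e^{tM}\eta+\bO(|\eta|^2)$;
\item[(E3)] $E(t+r(\eta),\eta)=E(t,f(\eta))$;
\item[(E4)] $r(\eta)=T-c(T)\eta+\bO(|\eta|^2)$ and $f(\eta)=A\eta+\bO(|\eta|^2)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:box}
A flow box exists.
\end{proposition}
\begin{proof}
Choose an integer $m$ with $mT>(k+1)h$, and put
\[
  E(t,\eta):=\Phi\big(t+mT,\ \gamma_0+u+w(u)\big),\qquad u:=(U|_{X_0})^{-m}Q(0)\eta .
\]
By Lemmas~\ref{lem:smooth} and~\ref{lem:tame}, $E$ is $C^k$ near $[0,\infty)\times\{0\}$ and tame at each point of this set. It satisfies (E1), and it takes values in $\W$ by (W2). Moreover,
\[
  E(t,0)=\gamma_t,\qquad DE(t,0)=U(t,0)Q_0(0)=Q_0(t)e^{tM_0}.
\]
This gives (E2), because $\Phi$ is $C^2$ and $w(u)=\bO(|u|^2)$ by Lemma~\ref{lem:tame}.

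The map $\pi E$ into $X_0$ has the invertible derivative $Q_0(0)$ at $(0,0)$, and $E(T,0)=E(0,0)$. Using the local inverse at $(0,0)$, define
\[
  (b(\eta),f(\eta)):=(\pi E)^{-1}\big(\pi E(T,\eta)\big),\qquad r:=T-b .
\]
The map $(b,f)$ is tame at $0$ and vanishes there. Its derivative is $\eta\mapsto S_0e^{TM_0}(0,\eta)=(c(T)\eta,A\eta)$, which gives (E4). Since $\pi$ is injective on $\W$ near $\gamma_0$, we have $E(T,\eta)=E(b(\eta),f(\eta))$. Applying $\Phi(t-b(\eta),\cdot)$ to both sides gives (E3).
\end{proof}

\subsection{Matching with a truncated normal form}
Let $\Pq$ denote either the space of real-valued or the space of $\R^{n_0}$-valued homogeneous polynomials of degree $q$ on $\R^{n_0}$. An invertible matrix $B$ acts on these two spaces by
\[
  (B^\#v)(\xi):=v(B\xi)\qquad\text{and}\qquad (B^\#v)(\xi):=B^{-1}v(B\xi),
\]
respectively, and $(B_1B_2)^\#=B_2^\#B_1^\#$. Call a family $N:\R\to\Pq$ \emph{resonant} if
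\[
  N(\tau)=(e^{\tau M^\top})^\#v\quad\text{for some }v\in\Pq\text{ with }(A^\top)^\#v=v .
\]
Such a family satisfies $S^\#N(\tau+T)=(A^\top e^{\tau M^\top})^\#v=N(\tau)$. Call a pair of maps $p:\R\times\R^{n_0}\to\R$ and $P:\R\times\R^{n_0}\to\R^{n_0}$ \emph{admissible} if both are sums of resonant families of degrees $2,\dots,k$. An admissible pair is smooth and satisfies
\begin{gather}
  \frac{d}{d\tau}\,p(\tau,e^{-\tau M^\top}\xi)=0,\qquad
  \frac{d}{d\tau}\Big(e^{\tau M^\top}P(\tau,e^{-\tau M^\top}\xi)\Big)=0,\label{eq:iooss}\\
  p(\tau+T,S\xi)=p(\tau,\xi),\qquad P(\tau+T,S\xi)=SP(\tau,\xi).\label{eq:sym}
\end{gather}

\begin{lemma}\label{lem:gram}
For every $y\in\Pq$ there are $u\in\Pq$ and a resonant family $N$ such that
\[
  y=A^\#u-u+\int_0^T(e^{sM})^\#N(s)\,ds .
\]
\end{lemma}
\begin{proof}
Identify a polynomial with its symmetric tensor of coefficients, and use the Euclidean inner product of tensors. Then $B^\#$ acts as $(B^\top)^{\otimes q}$ or as $B^{-1}\otimes(B^\top)^{\otimes q}$, so its adjoint is $(B^\top)^\#$. Therefore the range of $A^\#-I$ is $\mathcal N^\perp$, where $\mathcal N:=\ker((A^\top)^\#-I)$. For the same reason,
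\[
  G:=\int_0^T(e^{sM})^\#(e^{sM^\top})^\#\,ds
\]
is positive definite. If $v\in\mathcal N$ and $Gv\in\mathcal N^\perp$, then $\langle Gv,v\rangle=0$ and so $v=0$. Counting dimensions gives $\Pq=\mathcal N^\perp\oplus G\mathcal N$, which is the claim.
\end{proof}

For an admissible pair put $\omega(\tau,\xi):=1+\ell\xi+p(\tau,\xi)$. With $\tau$ as the independent variable, the \emph{truncated normal form} is
\begin{equation}\label{eq:model}
  \frac{dt}{d\tau}=\frac1{\omega(\tau,\xi)},\qquad \frac{d\xi}{d\tau}=M\xi+P(\tau,\xi).
\end{equation}
Let $t=\Theta(\tau,\eta)$, $\xi=\Xi(\tau,\eta)$ be its solution with $(t,\xi)=(0,\eta)$ at $\tau=0$. These maps are smooth, and
\begin{equation}\label{eq:linear}
  \Theta(\tau,\eta)=\tau-c(\tau)\eta+\bO(|\eta|^2),\qquad \Xi(\tau,\eta)=e^{\tau M}\eta+\bO(|\eta|^2).
\end{equation}
The return time and return map of \eqref{eq:model} are $\hat r:=\Theta(T,\cdot)$ and $\hat f:=S\,\Xi(T,\cdot)$. By \eqref{eq:sym}, the system is invariant under $(\tau,\xi)\mapsto(\tau+T,S\xi)$. Uniqueness of solutions thus gives
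\begin{equation}\label{eq:modelreturn}
  \Theta(\tau+T,\eta)=\hat r(\eta)+\Theta(\tau,\hat f(\eta)),\qquad
  \Xi(\tau+T,\eta)=S\,\Xi(\tau,\hat f(\eta)).
\end{equation}

\begin{proposition}\label{prop:match}
There are a flow box and an admissible pair for which $f-\hat f$ and $r-\hat r$ are $\bO(|\eta|^{k+1})$.
\end{proposition}
\begin{proof}
By (E4) and \eqref{eq:linear}, both differences are $\bO(|\eta|^2)$ for every flow box and every admissible pair. We start from Proposition~\ref{prop:box} with $p=0$ and $P=0$, and raise the order one step at a time. If $a$ and $g-\id$ are polynomials without constant and linear terms, then $E(t+a(\eta),g(\eta))$ is again a flow box. By (E3), its return map and return time are
\begin{equation}\label{eq:change}
  \tilde f=g^{-1}\circ f\circ g,\qquad \tilde r=r\circ g+a\circ\tilde f-a .
\end{equation}

We treat the return map first. Suppose that $f-\hat f=\bO(|\eta|^q)$ with $2\le q\le k$. As $f$ is tame, $f-\hat f=Ay+\bO(|\eta|^{q+1})$ for a vector-valued $y\in\Pq$. Take $u$ and $N$ from Lemma~\ref{lem:gram}. Apply \eqref{eq:change} with $g=\id+u$ and $a=0$, and add $N$ to $P$. Modulo $\bO(|\eta|^{q+1})$, the map $f$ changes by
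\[
  Au-u\circ A=-A(A^\#u-u).
\]
To the same order, the change $\delta$ of $\Xi$ solves $\delta'=M\delta+N(\tau)(e^{\tau M}\eta)$ with $\delta(0)=0$. Hence $\hat f$ changes by
\[
  S\delta(T)=A\int_0^T(e^{sM})^\#N(s)\,ds .
\]
By the choice of $u$ and $N$, the new difference $f-\hat f$ is $\bO(|\eta|^{q+1})$. We carry this out for $q=2,\dots,k$.

Next suppose that $\hat r-r=y+\bO(|\eta|^{q+1})$ with a real-valued $y\in\Pq$ and $2\le q\le k$. Take $u$ and $N$ from Lemma~\ref{lem:gram}. Apply \eqref{eq:change} with $g=\id$ and $a=u$, and add $N$ to $p$. This leaves $f$ and $\hat f$ unchanged. Modulo $\bO(|\eta|^{q+1})$, it changes $r$ by $A^\#u-u$ and $\hat r$ by $-\int_0^T(e^{sM})^\#N(s)\,ds$. The new difference $\hat r-r$ is therefore $\bO(|\eta|^{q+1})$. As $r$ is tame, we can again do this for $q=2,\dots,k$.
\end{proof}

\section{Coordinates on the center manifold and normal forms}\label{sec:nf}
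We can now state the main result. The linear data $Q$, $M$, $S$ and $\varepsilon$ are those of Section~\ref{sec:floquet}.

\begin{theorem}[Normal Forms I--III]\label{thm:main}
Let $F\in C^{k+1}(X,\R^n)$ with $k\ge1$, and let $\W$ satisfy \textup{(W1)} and \textup{(W2)}. There are a $C^k$ map $H:\R\times\R^{n_0}\to X$, smooth maps $p:\R\times\R^{n_0}\to\R$ and $P:\R\times\R^{n_0}\to\R^{n_0}$, and a number $\rho>0$ with the following properties.
\begin{enumerate}
\item The map
\[
  K(\tau,\xi):=\gamma_\tau+Q(\tau)\xi+H(\tau,\xi),\qquad \tau\in\R,\ |\xi|<\rho,
\]
parametrizes a neighborhood of $\Gamma$ in $\W$. It is a $C^k$ diffeomorphism once $(\tau,\xi)$ is identified with $(\tau+T,S\xi)$. Furthermore, $H(\tau,\xi)=\bO(|\xi|^2)$ and $H(\tau+T,S\xi)=H(\tau,\xi)$.
\item Every solution of \eqref{eq:DDE} in this neighborhood has the form $x_t=K(\tau,\xi)$, where
\begin{equation}\label{eq:NF}
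  \left\{\begin{aligned}
  \frac{d\tau}{dt}&=1+\varepsilon\xi_1+p(\tau,\xi)+\bO(|\xi|^{k+1}),\\
  \frac{d\xi}{d\tau}&=M\xi+P(\tau,\xi)+\bO(|\xi|^{k+1}).
  \end{aligned}\right.
\end{equation}
\item The maps $p$ and $P$ are polynomials in $\xi$ with terms of degrees $2,\dots,k$ only, and they satisfy \eqref{eq:iooss} and \eqref{eq:sym}. The two remainders in \eqref{eq:NF} have the same symmetries \eqref{eq:sym} as $p$ and $P$.
\end{enumerate}
In particular, $H$, $p$, $P$ and the remainders are $2T$-periodic in $\tau$. They are $T$-periodic if $-1$ is not a Floquet multiplier.
\end{theorem}

The idea is to send the solution of \eqref{eq:model} with label $\eta$ to the trajectory $E(\cdot,\eta)$. This conjugates the two flows exactly, but after one period it fails to close up by $\bO(|\eta|^{k+1})$. In \textbf{Step 1} we close the gap with a cutoff function. In \textbf{Step 2} we check that the result is a coordinate system, and in \textbf{Step 3} we estimate the effect of the cutoff on the vector field.

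\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the flow box and the admissible pair $(p,P)$ from Proposition~\ref{prop:match}.

\smallskip
\textbf{Step 1: Closing up.} Define
\[
  \zeta(\eta):=f^{-1}(\hat f(\eta)),\qquad
  e(\eta):=\big(r(\zeta(\eta))-\hat r(\eta),\ \zeta(\eta)-\eta\big)\in\R\times\R^{n_0}.
\]
The map $e$ is $C^k$, and $e(\eta)=\bO(|\eta|^{k+1})$ by Proposition~\ref{prop:match}. Let $\chi:\R\to\R$ be smooth, equal to $0$ near $T$ and equal to $1$ near $2T$. Since $(\tau,\eta)\mapsto(\tau,\Xi(\tau,\eta))$ is a diffeomorphism between neighborhoods of $[T,2T]\times\{0\}$, the formula
\begin{equation}\label{eq:K}
  K(\tau,\Xi(\tau,\eta)):=E\big((\Theta(\tau,\eta),\eta)+\chi(\tau)e(\eta)\big)
\end{equation}
defines a $C^k$ map $K$ from such a neighborhood into $\W$.

Let $\tau$ be near $T$ and $\xi$ small, and write $\xi=\Xi(\tau,\hat f(\eta))$. By \eqref{eq:modelreturn} we have $S\xi=\Xi(\tau+T,\eta)$. Using \eqref{eq:modelreturn} once more, and then (E3), we obtain
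\[
  K(\tau+T,S\xi)
  =E\big(\Theta(\tau,\hat f(\eta))+r(\zeta(\eta)),\ \zeta(\eta)\big)
  =E\big(\Theta(\tau,\hat f(\eta)),\ \hat f(\eta)\big)
  =K(\tau,\xi).
\]
For small $\rho$, the rule $K(\tau+T,S\xi)=K(\tau,\xi)$ therefore extends $K$ from $T\le\tau\le2T$ to a $C^k$ map on $\R\times\{|\xi|<\rho\}$, where $|\xi|$ is the Euclidean norm.

\smallskip
\textbf{Step 2: The coordinate system.} Insert (E2) and \eqref{eq:linear} into \eqref{eq:K}. The two terms $\pm(c(\tau)\eta)\dot\gamma_\tau$ cancel, and we are left with
\[
  H(\tau,\xi):=K(\tau,\xi)-\gamma_\tau-Q(\tau)\xi=\bO(|\xi|^2).
\]
The map $H$ is $C^k$. It has the stated symmetry because $Q(\tau+T)S=Q(\tau)$.

The derivative $DK(\tau,0)=Q_0(\tau)$ is injective and $\dim\W=n_0+1$. So $K$ is a local diffeomorphism into $\W$ at each point $(\tau,0)$. After the identification of $(\tau,\xi)$ with $(\tau+T,S\xi)$, these points form a circle, on which $K$ is injective since $T$ is the minimal period. A local diffeomorphism that is injective on a compact set is injective near that set. Hence, for small $\rho$, $K$ induces a diffeomorphism onto a neighborhood of $\Gamma$ in $\W$. To define $H$ for all $\xi$, multiply it by a smooth radial cutoff function and decrease $\rho$ again.

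\smallskip
\textbf{Step 3: The vector field.} Let $V(\varphi)$ be the right derivative of $\Phi(\cdot,\varphi)$ at $0$. At a point $\varphi=E(t,\eta)$ it exists and equals $\partial_tE(t,\eta)$, by (E1). Thus $V\circ K$ is continuous and tangent to $\W$, and there is a unique continuous vector field $Z$ with
\[
  DK(\tau,\xi)\,Z(\tau,\xi)=V(K(\tau,\xi)).
\]
By uniqueness, $Z(\tau+T,S\xi)=S_0Z(\tau,\xi)$. A solution $t\mapsto x_t$ in the image of $K$ has the continuous right derivative $V(x_t)$, and so is $C^1$. By Step 2 it lifts to an integral curve $(\tau(t),\xi(t))$ of $Z$.

Differentiate \eqref{eq:K} with respect to $\tau\in[T,2T]$ at fixed $\eta$. With $\xi=\Xi(\tau,\eta)$, this gives
\[
  DK(\tau,\xi)\begin{pmatrix}1\\M\xi+P(\tau,\xi)\end{pmatrix}
  =\frac{V(K(\tau,\xi))}{\omega(\tau,\xi)}+\chi'(\tau)\,DE\;e(\eta),
\]
where $DE$ is evaluated at the argument of $E$ in \eqref{eq:K}. The last term is $\bO(|\eta|^{k+1})=\bO(|\xi|^{k+1})$, and $DK$ is uniformly bounded below for small $\rho$. Consequently
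\[
  Z(\tau,\xi)=\omega(\tau,\xi)\begin{pmatrix}1\\M\xi+P(\tau,\xi)\end{pmatrix}+\bO(|\xi|^{k+1}).
\]
By \eqref{eq:sym}, the leading term has the same symmetry as $Z$. So does the remainder, and the estimate therefore holds for all $\tau\in\R$. The first component of $Z$ gives the first equation of \eqref{eq:NF}, and it is positive for small $\rho$. Dividing the other components by it gives the second equation.
\end{proof}

\begin{remark}
Normal Forms I and II of \cite{NF} are the cases $S=I$ with $\varepsilon=0$ and $\varepsilon=1$, and Normal Form III is the case $S\ne I$. Our wording differs from \cite{NF} in two places.

First, \cite{NF} works with a single Jordan chain for each multiplier. In that setting $\varepsilon=1$ exactly when the trivial multiplier is multiple. Theorem~\ref{thm:main} also allows several chains. If the multiplier $1$ is multiple but semisimple, the term $\xi_1$ must be absent, since it would create a Jordan block of $U$.

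Second, the symmetry of $P$ is printed in \cite{NF} as $P(\tau+T,\xi)=SP(\tau,\xi)$. This is a misprint for \eqref{eq:sym}, which is also the form given in \cite[Theorem 2]{Switching}. At a period-doubling bifurcation, where $M=0$ and $S=-1$, the printed relation and \eqref{eq:iooss} would force $P=0$ and exclude the generic cubic term. \hfill$\lozenge$
\end{remark}

\section{Conclusion and outlook}
The periodic normal forms of \cite{NF} follow from one decomposition of a space of polynomials (Lemma~\ref{lem:gram}) and one explicit formula for the coordinates, \eqref{eq:K}. No relation between the period and the delay is required. The adjoint eigenfunctions and the duality theory of \cite[Sections 3.2 and 3.3]{NF} play no part in the argument, and we have not reproved them. They serve a different purpose, namely the computation of normal form coefficients \cite{Numerical}.

Apart from the given manifold, the delay structure entered only through Lemma~\ref{lem:smooth} and the spectral splitting of the monodromy operator. The same approach may therefore be useful for other semiflows that are eventually smooth in time, including those for which sun-reflexivity fails.

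\end{document}
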